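# A short solution of the Weyl problem in Minkowski space.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $S$ be a closed surface of hyperbolic type. Smith proved that any two negatively curved metrics over $S$ are induced on Cauchy surfaces in the future and past components of a unique GHMC Minkowski spacetime. We give a short proof which uses neither one-harmonic maps nor Weil–Petersson geometry. A single integral inequality yields both uniqueness and the a priori bound needed for existence.

## 1 - Introduction.

**1.1 - Equivariant isometric embeddings.** Several classes of surface group representations can be recovered from the intrinsic geometry of two invariant convex surfaces. In hyperbolic space this is due to Labourie [12] and Schlenker [19]. In anti-de Sitter space, existence is due to Tamburelli [21] and uniqueness to Prosanov, Schlenker & Smith [18]. In Minkowski space, Labourie & Schlenker [13] treated linear holonomies, Fillastre & Smith [7] treated metrics of constant curvature, and Smith [20] settled the general case. Fillastre & Prosanov [6] later obtained a polyhedral analogue. The purpose of this paper is to simplify the proof of Smith's theorem.

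Let $S$ be a closed, connected, oriented surface of Euler characteristic $\chi<0$, with universal cover $\tilde S$ and fundamental group $\Gamma$. Let $\mathbb R^{2,1}$ be Minkowski space, with metric $\langle x,y\rangle:=x_1y_1+x_2y_2-x_3y_3$. Let $\mathbb H^2$ be the future sheet of its unit hyperboloid, and let $G:=\mathrm{SO}_0(2,1)\ltimes\mathbb R^{2,1}$.

An *affine deformation* is a homomorphism $(\rho,\tau):\Gamma\to G$ whose linear part $\rho$ is injective, has discrete image, and is compatible with the orientations of $S$ and $\mathbb H^2$. A map $e:\tilde S\to\mathbb R^{2,1}$ is $(\rho,\tau)$*-equivariant* when
$$e(\gamma x)=\rho(\gamma)e(x)+\tau(\gamma)$$
for all $\gamma$ and $x$. A spacelike immersion is *locally strictly convex* (LSC) when its second fundamental form with respect to the future unit normal is definite. It is then *future-oriented* or *past-oriented* according as this form is positive or negative.

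**Theorem 1.1.1, Smith (2020).** *For any smooth, negatively curved metrics $g_+$ and $g_-$ over $S$, there are an affine deformation $(\rho,\tau)$ and smooth, spacelike, LSC, $(\rho,\tau)$-equivariant immersions $e_\pm:\tilde S\to\mathbb R^{2,1}$ inducing $g_\pm$, with $e_+$ future-oriented and $e_-$ past-oriented. The metrics determine $(\rho,\tau)$ up to conjugation in $G$ and, once $(\rho,\tau)$ is fixed, they determine $e_+$ and $e_-$.*

**Remark 1.1.1.** The proof is completed in Section 6. The orientation convention is implicit in [20], where classes of linear parts are identified with points of Teichmüller space. Its only effect is to discard the mirror image of the solution.

**1.2 - GHMC Minkowski spacetimes.** Mess [15] showed that conjugacy classes of affine deformations parametrise the marked, globally hyperbolic, maximal, Cauchy compact (GHMC) Minkowski spacetimes with Cauchy surface $S$, each viewed as having a future and a past component. Negatively curved Cauchy surfaces in these components correspond respectively to future- and past-oriented equivariant LSC immersions. As in Section 1.2 of [20], Theorem 1.1.1 thus has the following equivalent form.

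**Theorem 1.2.1.** *For any smooth, negatively curved metrics $g_\pm$ over $S$, exactly one marked GHMC Minkowski spacetime contains $(S,g_+)$ and $(S,g_-)$ as Cauchy surfaces of its future and past components respectively, and it does so in exactly one way.*

**1.3 - The comparison inequality.** The proof in [20] has two stages. The first is the theorem of Trapani & Valli [22], which realises one metric with any prescribed linear holonomy. It is proven by the continuity method, starting from minimal lagrangian maps, and using Mumford's theorem together with a compactness theory for generalised harmonic maps. The second stage minimises the sum of the two total mean curvatures over Teichmüller space. It relies on the second variation estimate of Bonsante, Mondello & Schlenker [3] and on the geodesic convexity of the Weil–Petersson metric. The polyhedral proof in [6] is divided into the same two stages.

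We use none of these results, and we treat both surfaces at once. For a positive-definite Codazzi field $B'$ of $g_+$ and a map $\Phi':\tilde S\to\tilde S$ commuting with $\Gamma$, define
$$\mathrm E[B',\Phi']:=\int_S\mathrm{Tr}(B')\,\mathrm{dArea}_++\int_S\|B'D\Phi'\|_1\,\mathrm{dArea}_-.\tag{1.1}$$
Here $\|\cdot\|_1$ is the sum of the singular values, measured with $g_-$ in the source and $g_+$ in the target. This functional depends on the two metrics alone, and involves no holonomy.

A solution $(e_+,e_-)$ provides one such pair $(B_+,\Phi)$, where $B_+$ is the shape operator of $e_+$ and $\Phi$ matches points with parallel tangent planes. Let $p>0$ be the timelike distance between these planes, and let $-k_+$ be the curvature of $g_+$. We show in Theorem 3.2.1 that every other pair satisfies
$$\mathrm E[B',\Phi']\geq\mathrm E[B_+,\Phi]+\int_Sp\,\big(\mathrm{Tr}(B_+^{-1}B')-2\big)\,k_+\,\mathrm{dArea}_+.\tag{1.2}$$

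When $B'$ comes from a second solution, $\mathrm{Det}(B_+^{-1}B')=1$, so the last integrand is non-negative and uniqueness follows. Invariance of domain then shows that the set of realisable pairs of metrics is open, so that no infinitesimal rigidity theorem is needed. Finally, taking $B'$ to be a large multiple of the identity gives the bound which shows that this set is closed.

Beyond classical surface theory, we quote four standard facts, each stated where it is used: the manifold structure of the space of affine deformations, the Riemann–Roch theorem, invariance of domain, and interior elliptic regularity.

**1.4 - Sources of the ideas.** The second term of (1.1) is essentially the energy of Trapani & Valli [22], in whose work affine paths of endomorphism fields also appear (see Appendix A of [20]). The use of the sum of the total mean curvatures comes from [7] and [20]. Convexity of the trace norm along paths of non-negative acceleration is due to Bonsante, Mondello & Schlenker (Proposition A.5 of [4]), and we include a short proof. The final integration by parts is modelled on Herglotz's proof [10] of the rigidity of ovaloids.

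Deducing existence from uniqueness by invariance of domain is Alexandrov's method [1]. The treatment of the Gauss–Codazzi equations as a Cauchy–Riemann system follows [12] and [13]. The estimates of Section 5 adapt the Courant–Lebesgue argument and Pogorelov's maximum principle [17]. To our knowledge, the trajectories of Section 3.1 and the inequality (1.2) are new.

## 2 - Preliminaries.

**2.1 - Linear algebra.** For an endomorphism $M$ of a plane, let $\mathrm{Adj}(M):=\mathrm{Tr}(M)\mathrm{Id}-M$. This equals $\mathrm{Det}(M)M^{-1}$ when $M$ is invertible, and
$$\mathrm{Tr}\big(M\,\mathrm{Adj}(M')\big)=\mathrm{Tr}\big(\mathrm{Adj}(M)M'\big).\tag{2.1}$$
The *trace norm* of a linear map $Z$ between euclidean planes is
$$\|Z\|_1=\max_O\mathrm{Tr}(O^{-1}Z),$$
where $O$ ranges over all linear isometries. The maximum is attained at $O$ whenever $Z=OA$ with $A$ symmetric and non-negative, that is, whenever $OA$ is a polar decomposition of $Z$.

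**Lemma 2.1.1.** *Let $Z:[0,1]\to\mathrm{End}(\mathbb R^2)$ be a $C^2$ solution of $\ddot Z=PZ$, where each $P(t)$ is symmetric and non-negative. For any polar decomposition $Z(0)=OA$,*
$$\|Z(1)\|_1\geq\mathrm{Tr}(A)+\mathrm{Tr}\big(O^{-1}\dot Z(0)\big).\tag{2.2}$$
*Likewise, every vector-valued solution with $Z(0)=0$ satisfies $\|Z(1)\|\geq\|\dot Z(0)\|$.*

**Proof:** Choose $t_0$ and a polar decomposition $Z(t_0)=O_0A_0$. The function $\mathrm{Tr}(O_0^{-1}Z)$ touches $\|Z\|_1$ from below at $t_0$, where its second derivative is $\mathrm{Tr}(O_0^{-1}PO_0A_0)\geq0$. Hence, for $\epsilon>0$ and $\ell$ affine, $\|Z\|_1+\epsilon t^2-\ell$ has no interior maximum. It follows that $\|Z\|_1$ is convex, so that
$$\|Z(1)\|_1-\|Z(0)\|_1\geq\frac{\|Z(t)\|_1-\|Z(0)\|_1}{t}\geq\mathrm{Tr}\Big(O^{-1}\,\frac{Z(t)-Z(0)}t\Big).$$
Letting $t$ tend to $0$ yields (2.2). For the last assertion, apply (2.2) to the matrix with columns $(Z,0)$ and maximise over $O$. $\square$

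**2.2 - Calculus.** Fix $\alpha\in\,]0,1[$. In Sections 2 and 3, metrics need only be of class $C^{5,\alpha}$ and Codazzi fields of class $C^{3,\alpha}$. The corresponding immersions are then $C^5$. We identify tensors over $S$ with their lifts to $\tilde S$.

Let $g$ be a metric over $S$ with Levi-Civita derivative $\nabla$. A *Codazzi field* is a symmetric endomorphism field $A$ such that $d^\nabla A=0$. For every two-parameter map $x(s,t)$, such a field satisfies
$$\nabla_t(A\partial_sx)=\nabla_s(A\partial_tx).\tag{2.3}$$
Contracting the Codazzi equation gives $\nabla\cdot A=\nabla\mathrm{Tr}(A)$. Thus $\mathrm{Adj}(A)$ is symmetric and divergence-free and, for every vector field $Y$ over $S$,
$$\int_S\mathrm{Tr}\big(\mathrm{Adj}(A)\nabla Y\big)\,\mathrm{dArea}=0.\tag{2.4}$$

We will also use Hadamard's covering principle: if a map $F$ from a complete, connected surface to a simply connected surface satisfies $\|DF\cdot u\|\geq c\|u\|$ for some $c>0$ and all $u$, then it is a covering map, and thus a diffeomorphism.

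**2.3 - Convex immersions.** The first standard fact is the following (see [9] and [15]). Affine deformations, viewed through their values on generators of $\Gamma$, form a smooth submanifold of a power of $G$. Conjugation by $G$ is free and proper on this submanifold, and the quotient $\mathrm{AD}$ is a Hausdorff manifold of dimension $6|\chi|$.

By a *convex immersion* we mean a spacelike, future-oriented LSC immersion $X:\tilde S\to\mathbb R^{2,1}$ which is equivariant under some affine deformation. Let $g$ be its metric, $-k$ the curvature of $g$, $N:\tilde S\to\mathbb H^2$ its future unit normal, and $B$ its shape operator. Then
$$DN=DX\cdot B,\qquad\nabla DX=g(B\cdot,\cdot)N,\tag{2.5}$$
and $B$ is a positive-definite Codazzi field with $\mathrm{Det}(B)=k$. Any pair $(g,B)$ with this last property will be called a *Gauss–Codazzi pair*. By the covering principle, $N$ is a diffeomorphism, and by our convention it preserves orientation.

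Conversely, by the fundamental theorem of surface theory, every Gauss–Codazzi pair is induced by an immersion whose normal map preserves orientation. This immersion is unique up to the action of $G$, and is therefore equivariant under some homomorphism $\Gamma\to G$. Since $N$ is again a diffeomorphism, this homomorphism is an affine deformation. We denote its class by $\mathrm{Hol}(g,B)\in\mathrm{AD}$. It is obtained by solving the linear equations (2.5) along finitely many fixed paths, and so depends smoothly on $(g,B)$.

For $\nu\in\mathbb H^2$, consider the *height function* $z:=-\langle X,\nu\rangle$, and let $w:=-\langle N,\nu\rangle=\cosh d(N,\nu)$. By (2.5),
$$\|\nabla z\|^2=w^2-1,\qquad\mathrm{Hess}(z)=wB.\tag{2.6}$$
Thus $z$ is convex, attains its minimum at $N^{-1}(\nu)$, and solves Darboux's equation
$$\mathrm{Det}(\mathrm{Hess}(z))=k\,(1+\|\nabla z\|^2).\tag{2.7}$$
This equation is elliptic at $z$. A $C^2$ solution of a smooth elliptic equation is smooth (Lemma 17.16 of [8]), so $B$ is smooth whenever $g$ is.

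**2.4 - Balanced pairs.** We call a pair $(X_+,X_-)$ of convex immersions *balanced* when their holonomies are of the form $(\rho,\tau)$ and $(\rho,-\tau)$. The substitution $e_\pm=\pm X_\pm$ identifies balanced pairs with the pairs of immersions considered in Theorem 1.1.1. Let $\iota$ be the involution of $\mathrm{AD}$ induced by $\tau\mapsto-\tau$. Two Gauss–Codazzi pairs come from a balanced pair if and only if
$$\mathrm{Hol}(g_+,B_+)=\iota\,\mathrm{Hol}(g_-,B_-).\tag{2.8}$$

Let $(X_+,X_-)$ be balanced. The diffeomorphism $\Phi:=N_+^{-1}\circ N_-$ commutes with $\Gamma$. The tangent plane of $X_-$ at $y$ is parallel to that of $X_+$ at $\Phi(y)$, so the relation $DX_+\cdot R=DX_-$ defines an isometry
$$R:(T_y\tilde S,g_-)\to(T_{\Phi(y)}\tilde S,g_+).$$
It intertwines the two Levi-Civita derivatives, since each is the projection of the ambient derivative onto $N_-(y)^\perp$. Differentiating $N_+\circ\Phi=N_-$ gives
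$$B_+D\Phi=RB_-.\tag{2.9}$$
Define the endomorphism field
$$T:=R\,(D\Phi)^{-1}=RB_-^{-1}R^{-1}B_+.$$
Its determinant is positive, and $(\Phi^{-1})^*\mathrm{dArea}_-=\mathrm{Det}(T)\,\mathrm{dArea}_+$.

Since the cocycles cancel, $X_++X_-\circ\Phi^{-1}$ is equivariant under $\rho$ alone. There are therefore a function $p$ and a vector field $Y$, both *defined over the closed surface* $S$, such that
$$X_++X_-\circ\Phi^{-1}=pN_++DX_+\cdot Y.\tag{2.10}$$
The tangential and normal parts of the derivative of (2.10) are
$$\mathrm{Id}+T=pB_++\nabla Y,\qquad\nabla p=-B_+Y,\tag{2.11}$$
where $\nabla$ refers to $g_+$.

**Lemma 2.4.1.** *The function $p$ is positive. Moreover, $X_+(x)+X_-(y)$ lies in the closed future cone for all $x,y\in\tilde S$.*

**Proof:** At a minimum of $p$, (2.11) gives $Y=0$ and
$$0\leq\mathrm{Hess}(p)=-B_+\nabla Y=pB_+^2-B_+-B_+RB_-^{-1}R^{-1}B_+.$$
Hence $p>0$. Now let $\nu\in\mathbb H^2$. The height function of $X_\pm$ is minimal at $N_\pm^{-1}(\nu)$, so that
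$$-\langle X_+(x)+X_-(y),\nu\rangle\geq p(N_+^{-1}(\nu))>0.$$
As $\nu$ is arbitrary, this proves the second assertion. $\square$

## 3 - Comparison.

**3.1 - Trajectories.** Let $g$ be a metric over $S$ of curvature $-k<0$, and let $B$ and $B'$ be positive-definite Codazzi fields of $g$. Denote
$$\dot B:=B'-B,\qquad B_t:=B+t\dot B.$$
We call a curve $x:[0,1]\to\tilde S$ a *trajectory* when its *momentum* $V:=B_t\partial_tx$ satisfies
$$\nabla_tV=-\dot B\,\partial_tx.\tag{3.1}$$
When $B=B'=\mathrm{Id}$, trajectories are geodesics. Equation (3.1) is chosen so that the Jacobi equation keeps its usual sign in general.

**Lemma 3.1.1.** *If $x(s,\cdot)$ is a $C^3$ family of trajectories, then $Z:=B_t\partial_sx$ satisfies*
$$\nabla_tZ=\nabla_sV+\dot B\,\partial_sx,\qquad\nabla_t\nabla_tZ=PZ,\tag{3.2}$$
*where $P$ is the symmetric, non-negative endomorphism*
$$Pu:=\frac k{\mathrm{Det}(B_t)}\big(\|V\|^2u-g(u,V)V\big).$$

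**Proof:** The first identity follows from (2.3), applied to $B$ and $\dot B$. Differentiating it, and using (2.3) and (3.1), we obtain
$$\nabla_t\nabla_tZ=\nabla_t\nabla_sV+\nabla_s(\dot B\partial_tx)=\nabla_t\nabla_sV-\nabla_s\nabla_tV=\mathrm{Riem}(\partial_tx,\partial_sx)V.$$
In two dimensions, $\mathrm{Riem}(V,Z)=\mathrm{Det}(B_t)\,\mathrm{Riem}(\partial_tx,\partial_sx)$. Since
$$\mathrm{Riem}(V,Z)V=k\big(\|V\|^2Z-g(Z,V)V\big),$$
the second identity follows. $\square$

The usual proof of the Cartan–Hadamard theorem now applies.

**Lemma 3.1.2.** *Any two points of $\tilde S$ are joined by a unique trajectory, which depends in a $C^3$ manner on its endpoints.*

**Proof:** Trajectories solve the system
$$\partial_tx=B_t^{-1}V,\qquad\nabla_tV=-\dot BB_t^{-1}V,$$
whose coefficients are $C^3$. The fields $B_t^{-1}$ and $\dot B$ are bounded, so $\|V\|$ grows at most exponentially and solutions exist over the whole of $[0,1]$.

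Fix $x_0$, and let $F:T_{x_0}\tilde S\to\tilde S$ send the initial momentum of a trajectory leaving $x_0$ to its endpoint. Varying the initial momentum in the direction $u$ yields a solution of (3.2) with
$$Z(0)=0,\qquad\nabla_tZ(0)=u,\qquad Z(1)=B'DF\cdot u.$$
Lemma 2.1.1, applied in a parallel frame, gives $\|B'DF\cdot u\|\geq\|u\|$. By the covering principle, $F$ is a diffeomorphism. The dependence on both endpoints follows from the inverse function theorem. $\square$

**3.2 - The inequality.** We return to the notation of Section 2.4. By (2.9),
$$\mathrm E[B_+,\Phi]=\int_S\mathrm{Tr}(B_+)\,\mathrm{dArea}_++\int_S\mathrm{Tr}(B_-)\,\mathrm{dArea}_-.\tag{3.3}$$

**Theorem 3.2.1.** *Let $(X_+,X_-)$ be a balanced pair. Then (1.2) holds for every positive-definite Codazzi field $B'$ of $g_+$ and every $C^3$ map $\Phi':\tilde S\to\tilde S$ commuting with $\Gamma$.*

**Proof:** Apply Section 3.1 with $g:=g_+$ and $B:=B_+$. For $y\in\tilde S$, let $t\mapsto\Phi_t(y)$ be the trajectory from $\Phi(y)$ to $\Phi'(y)$, and let $V_0(y)$ be its initial momentum. By uniqueness of trajectories, $\Phi_t$ commutes with $\Gamma$, so that $W:=R^{-1}V_0$ is a vector field over $S$.

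Fix $y$ and consider the linear maps $Z(t):=B_tD\Phi_t(y)$. By (2.9) and (3.2), and since $R$ is parallel,
$$Z(0)=RB_-,\qquad\nabla_tZ(0)=R\,\nabla^-W+\dot BD\Phi,\qquad\nabla_t\nabla_tZ=PZ,$$
where $\nabla^-$ is the Levi-Civita derivative of $g_-$. The first of these is a polar decomposition, so Lemma 2.1.1 yields
$$\|B'D\Phi'\|_1\geq\mathrm{Tr}(B_-)+\nabla^-\cdot W+\mathrm{Tr}(\dot BT^{-1})\circ\Phi.$$
Integrate this against $\mathrm{dArea}_-$. The divergence contributes nothing. After the change of variables $x=\Phi(y)$, the last term becomes the integral of $\mathrm{Tr}(\dot B\,\mathrm{Adj}(T))$ against $\mathrm{dArea}_+$. Using (2.1), (2.11) and (2.4), we thus obtain
$$\begin{aligned}
\mathrm E[B',\Phi']-\mathrm E[B_+,\Phi]&\geq\int_S\Big(\mathrm{Tr}(\dot B)+\mathrm{Tr}\big(\dot B\,\mathrm{Adj}(T)\big)\Big)\,\mathrm{dArea}_+\\
&=\int_S\mathrm{Tr}\big(\mathrm{Adj}(\dot B)(\mathrm{Id}+T)\big)\,\mathrm{dArea}_+\\
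&=\int_S\mathrm{Tr}\big(\mathrm{Adj}(\dot B)(pB_++\nabla Y)\big)\,\mathrm{dArea}_+\\
&=\int_Sp\,\mathrm{Tr}\big(\dot B\,\mathrm{Adj}(B_+)\big)\,\mathrm{dArea}_+.
\end{aligned}$$
Since $\mathrm{Adj}(B_+)=k_+B_+^{-1}$ and $\dot B=B'-B_+$, this is (1.2). $\square$

**Corollary 3.2.2.** *Given $g_+$ and $g_-$, there is at most one choice of Gauss–Codazzi pairs $(g_\pm,B_\pm)$ satisfying (2.8).*

**Proof:** Consider two balanced pairs inducing $g_\pm$, and mark the data of the second with primes. Apply (1.2) to each, with the other as competitor. Adding the two inequalities gives
$$0\geq\int_S\Big(p\big(\mathrm{Tr}(B_+^{-1}B_+')-2\big)+p'\big(\mathrm{Tr}((B_+')^{-1}B_+)-2\big)\Big)k_+\,\mathrm{dArea}_+.$$
The endomorphism $B_+^{-1}B_+'$ is conjugate to a positive-definite symmetric matrix and has unit determinant. Its trace, which equals that of its inverse, is therefore at least $2$, with equality only for the identity. Since $p$, $p'$ and $k_+$ are positive, $B_+=B'_+$. The definition of a balanced pair is symmetric, so also $B_-=B_-'$. $\square$

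## 4 - Perturbation theory.

**4.1 - The space of Gauss–Codazzi pairs.** Let $\mathcal G$ be the space of negatively curved $C^{5,\alpha}$ metrics over $S$. Let $\mathcal M$ be the space of Gauss–Codazzi pairs $(g,B)$ with $g\in\mathcal G$ and $B$ of class $C^{3,\alpha}$.

We use the Riemann–Roch theorem in the following form (see [11] and Theorem C.1.10 of [14]). Fix a complex structure over $S$ and a holomorphic line bundle of degree $d>|\chi|$. If a real-linear operator on sections of this bundle differs from $\bar\partial$ by a smooth term of order zero, then it is surjective and its kernel has real dimension $2d-|\chi|$. By elliptic regularity, this holds in Hölder as well as in Sobolev spaces.

**Lemma 4.1.1.** *Near any smooth Gauss–Codazzi pair, $\mathcal M$ is a Banach manifold, the projection $\mathcal M\to\mathcal G$ is a submersion with fibres of dimension $3|\chi|$, and $\mathrm{Hol}:\mathcal M\to\mathrm{AD}$ is a submersion.*

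**Proof:** In terms of the symmetric bilinear form $b:=g(B\cdot,\cdot)$, the space $\mathcal M$ is the zero set of the smooth map
$$(g,b)\mapsto\big(\log\mathrm{Det}(g^{-1}b)-\log k,\ d^\nabla b\big)\in C^{3,\alpha}(S)\times C^{2,\alpha}(\Lambda^2T^*S\otimes T^*S).$$
Its partial derivative with respect to $b$ is
$$c\mapsto\big(\mathrm{Tr}(b^{-1}c),\ d^\nabla c\big).\tag{4.1}$$
The first component is surjective. Its kernel consists of the real parts of quadratic differentials for the complex structure of $b$, and these are the sections of a line bundle of degree $2|\chi|$. Replacing $\nabla$ by the Levi-Civita derivative of $b$ changes $d^\nabla$ by a term of order zero. In a conformal coordinate $\zeta$, the resulting operator is
$$\mathrm{Re}(\phi\,d\zeta^2)\mapsto\mathrm{Re}\big(\partial_{\bar\zeta}\phi\;(d\bar\zeta\wedge d\zeta)\otimes d\zeta\big),$$
which is $\bar\partial$ up to real bundle isomorphisms. By the Riemann–Roch theorem, (4.1) is therefore surjective with kernel of dimension $3|\chi|$. The implicit function theorem yields the first two assertions.

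For the third, let $X$ be a convex immersion inducing the given pair, with holonomy $\sigma_0$. Choose a smooth, compactly supported function $\eta$ over $\tilde S$ whose $\Gamma$-translates sum to $1$. For any affine deformation $\sigma$, define
$$X_\sigma(x):=\sum_{\gamma\in\Gamma}\eta(\gamma^{-1}x)\,\sigma(\gamma)\big(X(\gamma^{-1}x)\big).$$
This map is $\sigma$-equivariant, depends smoothly on $\sigma$, and equals $X$ when $\sigma=\sigma_0$. Since $S$ is compact, it is a convex immersion for $\sigma$ near $\sigma_0$. Its Gauss–Codazzi pair has holonomy class $[\sigma]$, so the derivative of $\mathrm{Hol}$ is surjective. $\square$

**4.2 - Perturbing the metrics.** Call a pair $(g_+,g_-)$ of smooth, negatively curved metrics *realisable* when it is induced by a balanced pair. By Section 2.3, this balanced pair is necessarily smooth.

Schauder's invariance of domain theorem (see [5]) states that an injective, continuous map from an open subset of a Banach space into that space has open image, provided that it differs from the identity by a compact map.

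**Theorem 4.2.1.** *The set of realisable pairs is open in the $C^\infty$ topology.*

**Proof:** Let $\mathcal Z\subseteq\mathcal M\times\mathcal M$ be defined by (2.8). By Lemma 4.1.1, near a smooth solution, $\mathcal Z$ is a submanifold of codimension $6|\chi|$, and the projection $\mathcal M\times\mathcal M\to\mathcal G\times\mathcal G$ is Fredholm of index $6|\chi|$. Its restriction $\Pi$ to $\mathcal Z$ is therefore Fredholm of index zero. By Corollary 3.2.2, $\Pi$ is injective.

In a chart of $\mathcal Z$ centred at the solution, choose a bounded linear map $K$ of finite rank such that $D\Pi(0)+K$ is invertible. Then $\Psi:=\Pi+K$ is a diffeomorphism near $0$, and
$$\Pi\circ\Psi^{-1}=\mathrm{Id}-K\circ\Psi^{-1}$$
is an injective, compact perturbation of the identity. The image of $\Pi$ thus contains a neighbourhood of the given pair of metrics. $\square$

## 5 - Compactness.

**5.1 - Controlling the normal.** In this chapter we prove

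**Theorem 5.1.1.** *If a sequence of realisable pairs converges smoothly to a pair of negatively curved metrics, then the limit is realisable.*

Let $(X_+,X_-)$ be a balanced pair inducing a term of the sequence. We denote by $C$ various positive constants which do not depend on the term. We write $g$, $k$, $B$ and $N$ for $g_+$, $k_+$, $B_+$ and $N_+$.

**Lemma 5.1.2.** *We have $\min p\leq C$ and, for all $x,x'\in\tilde S$,*
$$d\big(N(x),N(x')\big)\leq C\big(1+d(x,x')\big).\tag{5.1}$$

**Proof:** Apply (1.2) with $\Phi':=\mathrm{Id}$ and $B':=c\,\mathrm{Id}$, where $c:=2\max\sqrt k$. Since $\mathrm{Tr}(B^{-1}B')\geq2c/\sqrt k\geq4$, it follows from (3.3) that
$$\int_S\mathrm{Tr}(B)\,\mathrm{dArea}+2\int_Spk\,\mathrm{dArea}\leq\mathrm E[c\,\mathrm{Id},\mathrm{Id}]\leq C.\tag{5.2}$$
The bound on $\min p$ follows by the Gauss–Bonnet theorem.

Geodesic discs of radius $2$ in $\tilde S$ project to $S$ with uniformly bounded multiplicity. Thus, by (5.2), every $x$ is the centre of a geodesic disc $\Omega$, of radius between $1$ and $2$, such that
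$$\mathrm{Length}(N(\partial\Omega))\leq\int_{\partial\Omega}\mathrm{Tr}(B)\,dl\leq C.$$
Since $N$ is a diffeomorphism, $N(\Omega)$ is the Jordan domain bounded by $N(\partial\Omega)$. It therefore lies in a hyperbolic disc of radius $C$. This proves (5.1) when $d(x,x')\leq1$, and the general case follows by subdividing a geodesic. $\square$

**5.2 - Controlling the shape operator.** Choose a minimum $x_0$ of $p$ in a fixed compact fundamental domain, and let $\nu:=N(x_0)$. Consider the translate
$$X:=X_++X_-(\Phi^{-1}(x_0))$$
of $X_+$. By Lemma 2.4.1, it takes values in the closed future cone. Let $z$ and $w$ be as in (2.6), so that $z(x_0)=p(x_0)\leq C$. By (5.1) and (2.6), for every $r$, the functions $w$, $\|\nabla z\|$ and $z$ are uniformly bounded over the disc of radius $r$ about $x_0$.

Define
$$f:=-\tfrac12\langle X+\nu,X+\nu\rangle,\qquad q:=-\langle X+\nu,N\rangle.$$

**Lemma 5.2.1.** *There is a uniform constant $C_0$ such that*
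$$d(\cdot,x_0)-C_0\leq f\leq\tfrac12(z+1)^2,\qquad q\leq C_0e^{C_0f}.$$
*Furthermore, $f\geq0$ and $\mathrm{Hess}(f)=qB-\mathrm{Id}$.*

**Proof:** Let $\pi$ be the orthogonal projection onto $\nu^\perp$. The cone condition reads $\|\pi X\|\leq z$. Since $2f=(z+1)^2-\|\pi X\|^2$, it follows that
$$0\leq z\leq f\leq\tfrac12(z+1)^2.$$
The map $\pi X$ pulls the euclidean metric back to $g+dz^2\geq g$. By the covering principle, it is a diffeomorphism with $1$-Lipschitz inverse. Hence
$$d(x,x_0)\leq\|\pi X(x)-\pi X(x_0)\|\leq z(x)+z(x_0)\leq f(x)+C.$$
Together with (5.1), this gives $w\leq Ce^{Cf}$. Since $\|\pi N\|\leq w$, we have $q\leq(2z+1)w$, and the bound on $q$ follows. The formula for the Hessian follows from (2.5). $\square$

**Lemma 5.2.2.** *The eigenvalues $\kappa_1\geq\kappa_2$ of $B$ lie in $[1/C,C]$.*

**Proof:** Since $\kappa_1\kappa_2=k$, it suffices to bound $\kappa_1$ from above. Let $\lambda:=\max(C_0,2\max k)$. As $\kappa_1$ is $\Gamma$-invariant and $f$ is proper, $\log\kappa_1-\lambda f$ attains its maximum at some point $x_1\in\tilde S$.

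Take an orthonormal eigenbasis $(u_1,u_2)$ of $B$ at $x_1$, extend it by radial parallel transport, and let $\beta:=g(Bu_1,u_1)$. Since $\beta\leq\kappa_1$ with equality at $x_1$, the function $\log\beta-\lambda f$ is also maximal there. We now calculate at $x_1$, using the operator $L:=\mathrm{Tr}(B^{-1}\mathrm{Hess}(\cdot))$.

Differentiating $\log\mathrm{Det}(B)=\log k$ twice, and using the Codazzi equation, gives
$$\sum_i\frac{B_{ii;11}}{\kappa_i}=(\log k)_{;11}+\sum_{i,j}\frac{B_{ij;1}^2}{\kappa_i\kappa_j}\geq(\log k)_{;11}+\sum_i\frac{B_{11;i}^2}{\kappa_1\kappa_i}.$$
The Codazzi equation and the Ricci identity give
$$B_{11;22}=B_{22;11}-k(\kappa_1-\kappa_2).$$
Combining these, we obtain
$$\kappa_1L(\log\beta)=\sum_i\frac{B_{11;ii}}{\kappa_i}-\sum_i\frac{B_{11;i}^2}{\kappa_1\kappa_i}\geq(\log k)_{;11}-\kappa_1^2.$$
Since $\kappa_1\geq\sqrt k$, it follows that $L(\log\beta)\geq-\kappa_1-C$. On the other hand, by Lemma 5.2.1,
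$$Lf=2q-\mathrm{Tr}(B^{-1})\leq2q-\kappa_1/k.$$
Therefore
$$0\geq L(\log\beta-\lambda f)\geq(\lambda/k-1)\kappa_1-2\lambda q-C\geq\kappa_1-2\lambda C_0e^{\lambda f}-C.$$
Thus $\kappa_1e^{-\lambda f}\leq C$ at $x_1$, and hence everywhere. The closed disc of radius $\mathrm{Diam}(S,g)$ about $x_0$ projects onto $S$, and $f$ is uniformly bounded over it. This bounds $\kappa_1$. $\square$

We conclude using Nirenberg's interior estimate ([16], and Theorem 12.4 of [8]). It states that a $C^2$ solution of a uniformly elliptic equation $a^{ij}\partial_i\partial_ju=\psi$ in two variables has interior $C^{1,\theta}$ bounds, for some $\theta>0$, in terms of the ellipticity constants and the suprema of $|u|$ and $|\psi|$.

**Proof of Theorem 5.1.1:** By (2.6) and Lemma 5.2.2, over each compact subset of $\tilde S$, the function $z$ is uniformly bounded in $C^2$ and (2.7) is uniformly elliptic at $z$. Differentiating (2.7) in coordinates shows that Nirenberg's estimate applies to each first derivative of $z$. Thus $z$ is locally uniformly bounded in $C^{2,\theta}$, and then, by the Schauder estimates, in $C^m$ for all $m$.

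By (2.6), $B_+$ is uniformly bounded in $C^m$ for all $m$, and by symmetry so is $B_-$. After extraction of a subsequence, the pairs $(g_\pm,B_\pm)$ converge smoothly to Gauss–Codazzi pairs. Since $\mathrm{Hol}$ is continuous and $\mathrm{AD}$ is Hausdorff, the limits satisfy (2.8). $\square$

## 6 - The Weyl problem.

**6.1 - The space of metrics.** The last ingredient is the following well-known fact.

**Lemma 6.1.1.** *The space of smooth, negatively curved metrics over $S$ is path connected.*

**Proof:** Let $g_0$ and $g_1$ be two such metrics. Let $g_t:=(1-t)g_0+tg_1$, and let $\omega_t$ be its curvature form, that is, its curvature times its area form. All these forms have the same integral. There is therefore a unique function $u_t$ of zero mean, depending smoothly on $t$, such that
$$\omega_t-(\Delta_{g_t}u_t)\,\mathrm{dArea}_{g_t}=(1-t)\omega_0+t\omega_1.$$
The left-hand side is the curvature form of $e^{2u_t}g_t$ (see [2]), and the right-hand side is negative. Since $u_0=u_1=0$, the metrics $e^{2u_t}g_t$ form the required path. $\square$

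**6.2 - Proof of Theorem 1.1.1.** If $h$ is a hyperbolic metric over $S$, then two copies of its developing map $\tilde S\to\mathbb H^2\subseteq\mathbb R^{2,1}$ form a balanced pair with $\tau=0$. The set of realisable pairs is thus non-empty. It is open by Theorem 4.2.1 and closed by Theorem 5.1.1. By Lemma 6.1.1, every pair $(g_+,g_-)$ of smooth, negatively curved metrics is induced by a smooth balanced pair $(X_+,X_-)$. Setting $e_\pm:=\pm X_\pm$ proves existence.

Now let $(X_+,X_-)$ and $(X'_+,X_-')$ be two balanced pairs inducing $g_\pm$. By Corollary 3.2.2 they have the same shape operators, so that $X'_\pm=\phi_\pm\circ X_\pm$ for some $\phi_\pm\in G$. In particular, $\phi_+$ conjugates one affine deformation into the other. If the two affine deformations are equal, then $\phi_\pm$ commutes with $(\rho,\pm\tau)$, and is trivial because $G$ acts freely. The immersions then coincide, which proves uniqueness. $\square$
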